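\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\Ot}[1]{\ensuremath{\tilde{\mathcal{O}}\!\left({#1}\right)}}
\newcommand{\PL}{\ensuremath{\mathsf{PL}}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thrm}{Theorem}
\newtheorem{lemm}[thrm]{Lemma}

\begin{document}

\begin{frontmatter}

\title{A Sublinear Algorithm for the Palindromic Length of Strings with Few Nested Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Las Vegas algorithm for the palindromic length of a packed string $S[1..n]$ over an alphabet of size $\sigma$. Up to a power of $\log\log n$, its expected time is
$\mathcal{O}(n/\log_\sigma n+An/\log^{1/3}n+\Lambda_A/\log n)$.
Here $A$ is a parameter and $\Lambda_A$ is the total length of the runs of $S$ that contain a palindrome at least $A$ periods long. For small alphabets this beats linear time by a power of $\log n$, unless high powers are nested to an average depth of $\log^{1-o(1)}n$. For power-free strings, including the Zimin words, the time is $n/\log^{1/3-o(1)}n$. Without packing or lookup tables, the same algorithm takes $\Oh{n\log n/\log\log n}$ expected time on every string. Both results rest on an exchange argument that lets us skip most transitions of the usual dynamic program.
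\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

The palindromic length $\PL(S)$ of a string $S$ is the least number of palindromes whose concatenation is $S$. For instance, $\PL(aabab)=2$. It can be computed by a dynamic program that considers, for each prefix of $S$, all the palindromes that end it. Fici, Gagie, K\"arkk\"ainen and Kempa~\cite{FGKK14}, and independently I et al.~\cite{ISIBT14}, arranged these palindromes into $\Oh{\log n}$ arithmetic progressions and obtained an $\Oh{n\log n}$-time algorithm for strings of length $n$. Fici et al.\ also showed that the Zimin words have $\Theta(n\log n)$ such progressions in total.

Later algorithms gain speed by performing many transitions with one word operation. Kosolobov, Rubinchik and Shur~\cite{KRS15} used this idea to recognize concatenations of $k$ palindromes in $\Oh{kn}$ time. Borozdin, Kosolobov, Rubinchik and Shur~\cite{BKRS17} computed $\PL(S)$ in $\Oh{n}$ time, and Rubinchik and Shur~\cite{RS20} extended that bound to a prescribed number of factors. Bathie, Ellert and Starikovskaya~\cite{BES25} studied the problem in small space. To our knowledge, $\Oh{n}$ is the best published time bound, and $\Oh{n\log n}$ is the best one that does not use packing.

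Linear time need not be optimal. On a word RAM with $\Theta(\log n)$-bit words, a string over an alphabet of size $\sigma\le n^{\Oh{1}}$ can be packed into $\Oh{n/\log_\sigma n}$ words. Kempa and Kociumaka~\cite{KK19} showed that $\Oh{n/\log_\sigma n}$ time suffices to preprocess such a string for constant-time longest common extension (LCE) queries. Charalampopoulos, Pissis and Radoszewski~\cite{CPR22} found a longest palindromic substring in the same time.

In this paper, we show that most transitions of the dynamic program need not be performed at all. A \emph{run} is an occurrence of a substring that is at least twice as long as its smallest period $\pi$ and cannot be extended with that period. We call it an \emph{$A$-run} if it contains a palindrome of length at least $A\pi$, and we write $\Lambda_A$ for the total length of the $A$-runs of $S$. For every integer $A$ with $32\le A\le\log n$, we compute $\PL(S)$ in expected time
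\begin{equation}
\label{eq:main}
\Ot{\frac{n}{\log_\sigma n}+\frac{An}{\log^{1/3}n}+\frac{\Lambda_A}{\log n}},
\end{equation}
where $\tilde{\mathcal{O}}$ hides a fixed power of $\log\log n$. The answer is always correct, and the expectation is only over the algorithm's random choices. For the Zimin words, and for all $k$-power-free strings with fixed $k$ and $\sigma$, the bound is $\tilde{\mathcal{O}}(n/\log^{1/3}n)$. Without packing, the algorithm takes $\Oh{n\log n/\log\log n}$ expected time on every input.

We do not reach the natural goal of $\Oh{n/\log_\sigma n}$ time for all strings. In particular, there are strings with so many nested powers that~\eqref{eq:main} is no better than linear; see Section~\ref{sec:cases}.

The way we exchange long and short palindromes is in the spirit of partial-order reduction~\cite{God96}, and our random choice of distance layers resembles the shifting technique~\cite{Bak94}. Other borrowed tools are credited where they are used.

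\section{The Graph of Palindromes}
\label{sec:graph}

We assume that $n$ is large and that $S[1]$ occurs nowhere else in $S$. The second assumption is harmless, since prepending a new letter increases $\PL(S)$ by one. Let $T$ be $S$ followed by the first $n$ letters of $abcabc\cdots$, where $a,b,c$ are new letters, and let $N=2n$.

The \emph{vertices} are the integers $0,\dots,N$. A pair $e=(u,v)$ with $u<v$ is an \emph{edge} if $T[u+1..v]$ is a palindrome. Its \emph{length} is $|e|=v-u$ and its \emph{sum} is $u+v$. We write $\per(e)$ for the smallest period of the palindrome and $\ext(e)$ for the largest $j$ such that $(u-j,v+j)$ is an edge. The edge is \emph{maximal} if $\ext(e)=0$. Paths go from left to right unless we say otherwise.

For $u\le v$, let $d(u,v)=d(v,u)=\PL(T[u+1..v])$, and let $x(v)=d(0,v)$. Our task is to find $x(n)$. No edge passes over the vertex $n$, and $x(N)=x(n)+n$. The following fact is due to Saarela; we include a short proof.

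\begin{lemm}[\cite{Saa17}]
\label{lemm:metric}
The function $d$ is the distance in the undirected graph formed by the edges. In particular, $|x(u)-x(v)|\le d(u,v)\le|u-v|$.
\end{lemm}

\begin{proof}
Among the undirected paths with the fewest edges between two vertices, take one of least total length. Suppose it changes direction. By symmetry, we may assume it has consecutive vertices $u,v,w$ with $u<w<v$. Let $v'=u+v-w$. Then $(u,v')$ is an edge, being the mirror image of $(w,v)$ in $(u,v)$. The vertices $v'$ and $w$ are equal or are joined by an edge concentric with $(u,v)$. Replacing $v$ by $v'$ reduces the number of edges or the total length, a contradiction.
\end{proof}

An edge $(u,v)$ is \emph{tight} if $x(v)=x(u)+1$. A vertex is \emph{useful} if a path of tight edges leads from it to $N$.

Let $\Sigma$ be a set of vertices on which $x$ is constant. A vertex is \emph{reachable} if a path of tight edges leads to it from $\Sigma$. A path $v_0,\dots,v_m$ with edges $e_i=(v_{i-1},v_i)$ is \emph{canonical} for $\Sigma$ if $v_0\in\Sigma$ and each $e_i$ is the shortest tight edge entering $v_i$ from a reachable vertex. Every reachable vertex is the end of a canonical path.

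\begin{lemm}
\label{lemm:block}
If $v_0,\dots,v_m$ is canonical and $\ext(e_{i+1})\ge|e_i|$, then $v_m-v_{i+1}<|e_i|$.
\end{lemm}

\begin{proof}
Let $y=v_{i+1}+|e_i|$. Then $(v_{i-1},y)$ is an edge, and so is $(v_{i+1},y)$, the mirror image of $e_i$ in it. By Lemma~\ref{lemm:metric}, $x(y)=x(v_{i-1})+1=x(v_{i+1})-1$, so $y$ is reachable.

Suppose that $y\le v_m$, and let $j$ be the least index with $v_j\ge y$. Then $j>i+1$, and $v_j\ne y$ because $x(v_j)>x(y)$. Going through $v_{i+1}$ shows that $d(y,v_j)\le j-i=x(v_j)-x(y)$. Hence a path of tight edges leads from $y$ to $v_j$. Its last edge is shorter than $e_j$, since $y>v_{j-1}$. This is a contradiction.
\end{proof}

Two reflections compose to a translation. The next lemma uses this to postpone two long edges until after the short ones that follow them.

\begin{lemm}
\label{lemm:delete}
Let $v_0,\dots,v_m$ be canonical with $v_m$ useful, and let $2\le t<m$. Put $\delta=v_m-v_t$ and $\tau=v_t-v_{t-2}$, and suppose that $2\delta<\min\{|e_{t-1}|,\ext(e_t)\}$. Then the $2\delta$ letters after $v_{t-2}$ equal the $2\delta$ letters after $v_t$, and
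\[
v_0,\ \dots,\ v_{t-2},\ v_{t+1}-\tau,\ \dots,\ v_m-\tau
\]
is a canonical path ending at a useful vertex.
\end{lemm}

\begin{proof}
For $1\le i\le2\delta$ we have $T[v_{t-2}+i]=T[v_{t-1}-i+1]=T[v_t+i]$, so the displayed sequence is a path. For $0\le i\le\delta$, the vertices $v_{t-2}+i$, $v_{t-1}-i$ and $v_t+i$ form a path of two edges. It follows that $x(v_j-\tau)=x(v_j)-2$ for $j\ge t$. Thus the new path is tight and its end is useful.

Suppose that, for some $j>t$, a tight edge $(u,v_j-\tau)$ has a reachable origin $u>v_{j-1}-\tau$. Then $(u+\tau,v_j)$ is an edge, and two edges lead from $u$ to $u+\tau$. All three are tight, because $x(v_j)=x(u)+3$. This contradicts the choice of $e_j$.
\end{proof}

\section{Runs and Groups of Palindromes}
\label{sec:groups}

We fix the following parameters. Let $K=\lceil\log_2n\rceil$ and $32\le A\le K$. Let $B$ and $q$ be the least powers of two with $B\ge K^6$ and $q\ge K^{1/3}$. Let $b$ be the largest power of two not exceeding $\min\{q,\varepsilon\log_\sigma n\}$, for a small constant $\varepsilon>0$. We may assume $b\ge1$, since otherwise~\eqref{eq:main} follows from~\cite{BKRS17}.

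An edge is \emph{long} if its length is at least $B$, and \emph{short} otherwise. It is \emph{periodic} if $|e|\ge A\per(e)$, and \emph{plain} otherwise. We identify a run $T[l+1..r]$ with the interval $[l,r]$ of vertices. The $A$-runs of $T$ are those of $S$, and every periodic edge $e$ lies in an $A$-run with period $\per(e)$.

We use two standard consequences of the theorem of Fine and Wilf~\cite{FW65}. If a string has smallest period $\pi$, then so does each of its substrings of length at least $2\pi$. Distinct runs with periods $\pi$ and $\pi'$ share fewer than $\pi+\pi'$ letters.

\begin{lemm}
\label{lemm:run}
Suppose a run $[l,r]$ with period $\pi$ contains an edge with length at least $\pi$ and sum $c$. Then every pair $l\le u<w\le r$ with $u+w\equiv c\pmod\pi$ is an edge, and every edge of length at least $\pi$ in the run is such a pair. Vertices of the run that are congruent modulo $\pi$ are at distance at most two.
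\end{lemm}

\begin{proof}
Extend the run periodically in both directions. A palindrome containing a full period extends to a reflection of this infinite string. Reflections with sums $c$ and $c'$ compose to the shift by $c'-c$, which preserves the string iff $\pi$ divides $c'-c$. This gives the first two claims. For the last, take a vertex of the run congruent to $c-u$. It is equal or adjacent to every vertex of the run congruent to $u$.
\end{proof}

\begin{lemm}
\label{lemm:lambda}
We have $\Lambda_A=\Oh{n\log n/\log A}$. If the $A$-runs have only $t$ different periods, then $\Lambda_A=\Oh{tn}$.
\end{lemm}

\begin{proof}
Suppose a vertex lies in the middle halves of two $A$-runs with lengths $R\le R'$ and periods $\pi,\pi'$. They share at least $R/2$ letters, so $\pi'>R/2-\pi\ge A\pi/4$. Hence each vertex lies in $\Oh{\log n/\log A}$ middle halves, and in at most $t$ of them.
\end{proof}

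Let $\lambda\ge b$ be a power of two and let $C=[i\lambda..(i+1)\lambda-1]$. The edges with sum in $C$ and length in $[4\lambda..8\lambda-1]$ form a \emph{group} of \emph{scale} $\lambda$. There are $\Oh{n/b}$ groups, and each edge of length at least $4b$ belongs to exactly one. For a given group, let $G$ be the set of all $c\in C$ that are sums of edges of length at least $2\lambda$. A \emph{bundle} is a set of edges of one group that have the same sum and whose origins form an interval.

The first part of the next lemma is a known way of handling palindromes with nearby centers; see~\cite{ABG95,CPR22}.

\begin{lemm}
\label{lemm:groups}
Every group has the following properties.
\begin{enumerate}
\item[\rm(1)] If $|G|\ge2$, then there is a run $[l,r]$ with period $\pi<\lambda$ such that $G$ is an arithmetic progression with difference $\pi$. For $c\in G\setminus\{l+r\}$, the maximal edge with sum $c$ is the longest pair with sum $c$ inside $[l,r]$.
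\item[\rm(2)] An edge $e$ of the group is periodic iff $|G|\ge2$, $e$ lies in $[l,r]$ and $|e|\ge A\pi$. The plain edges of the group form $\Oh{A}$ bundles.
\end{enumerate}
Constant-size descriptions of all groups can be computed in $\Oh{n/b}$ time.
\end{lemm}

\begin{proof}
(1) For $c\in G$, let $e_c$ be the edge with sum $c$ and length $2\lambda$ or $2\lambda+1$. If $c<c'$ are consecutive in $G$, then the union of $e_c$ and $e_{c'}$ has period $c'-c<\lambda$. Hence all the edges $e_c$ have the same smallest period $\pi$ and lie in one run. By Lemma~\ref{lemm:run}, $G$ is a progression with difference $\pi$. If $c\ne l+r$, then $e_c$ extends until it meets the nearer end of the run. It stops there, because the period continues on one side only.

(2) The condition is clearly sufficient. Let $e$ be periodic with sum $c$, and let $\pi'=\per(e)<\lambda/4$. Inside $e$ there are edges of length at least $2\lambda$ with sums $c-\pi'$ and $c+\pi'$, and one of these sums is in $C$. Thus $|G|\ge2$ and $\pi=\per(e_c)=\pi'$, so $e$ lies in $[l,r]$. It follows that the plain edges with a given sum form at most two bundles. If $|G|\ge2$ and $A\pi\le4\lambda$, only the sum $l+r$ can have plain edges. Otherwise $|G|\le A/4+1$.

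We describe a group by $G$, by $l$ and $r$ if they are defined, and by the one maximal edge that (1) may leave undetermined. Given $G$, the rest takes $\Oh{1}$ LCE queries on $T$ followed by its reverse, which we preprocess in $\Oh{n/\log_\sigma n}$ time~\cite{KK19}. At scale $b$, the set $G$ depends on $\Oh{b}$ letters and is read from a table. At a larger scale, we filter by length the two sets of the preceding scale that cover $C$. By (1), this takes constant time.
\end{proof}

Our argument will need vertices to keep away from the ends of maximal palindromes and of runs. Very few vertices fail to do so.

\begin{lemm}
\label{lemm:special}
Given the groups, in $\Oh{n/K}$ time we can list the $A$-runs of length at least $B$ and compute a set $Z$ of $\Oh{nK/B}$ vertices such that every $v\notin Z$ has the following properties.
\begin{enumerate}
\item[\rm(Z1)] If $z$ is an end of a maximal edge $P$, then $\per(P)<B\max\{1,|v-z|\}$.
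\item[\rm(Z2)] If $v$ lies in an $A$-run $[l,r]$ with $r-l\ge B$, then $r-v>(r-l)/B$.
\end{enumerate}
\end{lemm}

\begin{proof}
An $A$-run of length at least $B$ contains a periodic edge of length at least $B/2$ with the same period. It is therefore the run of one of the $\Oh{n/B}$ groups of scale at least $B/8$. We remove duplicates by sorting. For each such run, we put into $Z$ its vertices that are at most $(r-l)/B$ from $r$. By Lemma~\ref{lemm:lambda}, there are $\Oh{nK/B}$ of them in total.

For (Z1), only maximal edges $P$ with $\per(P)\ge B$ matter. In a group of scale $\lambda\ge B/4$, the edges described by Lemma~\ref{lemm:groups}(1) have period $\pi$, and there are at most $2\lambda/\pi$ of them. If $\pi\ge B$, we add the vertices at most $\pi/B$ from their ends. For the one remaining maximal edge, if it is in the group, we add the vertices at most $8\lambda/B$ from its ends. This is $\Oh{\lambda/B}$ vertices per group and $\Oh{n/B}$ per scale. Listing and sorting everything takes $\Oh{nK^2/B}$ time.
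\end{proof}

\section{Smooth Factorizations}
\label{sec:smooth}

In this section, we show that a minimum factorization can be continued for many steps so that each factor is comparable to the one before it. We compare lengths by counting the plain edges between them.

For real $\ell>0$, let $\rk_v(\ell)$ be the number of plain edges of length at most $\ell$ leaving $v$. If $e$ and $f$ leave $v$ and $|e|<|f|$, then $|f|-|e|$ is a period of $f$, so it exceeds $|f|/A$ when $f$ is plain. Hence at most $A$ plain edges leaving $v$ have length in $(\ell,2\ell]$. In particular, $\Oh{AK}$ plain edges leave $v$. Put
\[
\gamma=A\log_2B,\qquad s=3q^2,\qquad D=2\gamma(s+2).
\]
We will often use the inequality $\rk_v(B\ell)\le\rk_v(\ell)+\gamma$.

\begin{lemm}
\label{lemm:rank}
Let $v\notin Z$.
\begin{enumerate}
\item[\rm(1)] If $\delta\ge1$ is an integer and $f=(u,w)$ is an edge with $v\le u\le v+\delta$ and $\ext(f)\le\delta$, then $\rk_v(w-v)\le\rk_v(\delta)+2\gamma$.
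\item[\rm(2)] If $e$ enters $v$, then $\rk_v(|e|)\le\rk_v(\per(e))+2\gamma$.
\item[\rm(3)] If $e$ enters $v$ and $\per(e)\ge B$, then $\ext(e)>\per(e)/B$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The maximal edge concentric with $f$ begins in $[v-\delta,v+\delta]$. By (Z1), it has a period $\pi<B\delta$. Let $g$ be an edge leaving $v$ with $B^2\delta<|g|\le w-v$. Its last $|g|-\delta$ letters have period $\pi$, and by symmetry so do its first $|g|-\delta$ letters. These two parts overlap in at least $\pi$ letters, so $g$ has period $\pi$ and is periodic. Thus $\rk_v(w-v)\le\rk_v(B^2\delta)$.

(2) This is clear if $|e|<B\per(e)$. Otherwise $e$ lies in an $A$-run with period $\per(e)$ and length at least $B$. By (Z2), the run continues for more than $|e|/B$ letters after $v$. So every edge leaving $v$ with length between $A\per(e)$ and $|e|/B$ is periodic, and
\[
\rk_v(|e|)\le\rk_v(|e|/B)+\gamma\le\rk_v(A\per(e))+\gamma\le\rk_v(\per(e))+2\gamma.
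\]

(3) Apply (Z1) to the maximal edge concentric with $e$, whose smallest period is at least $\per(e)$.
\end{proof}

We can now prove the lemma on which the algorithm rests. By Lemma~\ref{lemm:rank}(1), a path that falls steeply in rank needs many steps to recover. By Lemma~\ref{lemm:delete}, those steps can be taken earlier.

\begin{lemm}
\label{lemm:smooth}
Suppose that $\Sigma$ contains a useful vertex and that the value of $x$ on $\Sigma$ is at most $x(N)-s$. Then there is a canonical path $v_0,\dots,v_s$ of useful vertices such that, for each $t$ with $2\le t<s$ and $v_t\notin Z$,
\[
\bigl|\rk_{v_t}(|e_{t+1}|)-\rk_{v_t}(\per(e_t))\bigr|\le D.
\]
\end{lemm}

\begin{proof}
An index $t$ of a path $v_0,\dots,v_m$ is a \emph{cliff} if $2\le t<m$, $v_t\notin Z$ and
\[
\rk_{v_t}(|e_{t+1}|)<\rk_{v_t}(\per(e_t))-D.
\]
Call a canonical path \emph{good} if its end is useful and the following hold.
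\begin{enumerate}
\item[(G1)] For $1\le i<m$, either $|e_{i+1}|\le2|e_i|$ or $\ext(e_{i+1})<|e_i|$.
\item[(G2)] There is an $h\in[0..m-s]$ such that no index below $h$ is a cliff, and $|e_i|\le2(v_m-v_i)$ for $h<i<m$.
\end{enumerate}
The vertex $N$ is reachable, and the canonical path to it is good. Indeed, (G1) follows from Lemma~\ref{lemm:block}, because $\ext(e_{i+1})\le N-v_{i+1}$. Condition (G2) holds with $h=0$, because the path ends with $n$ edges of length one and no edge is longer than $n$.

Take a good path with the fewest edges. We claim that it has no cliff. Suppose otherwise and let $t$ be the first cliff, so that $t\ge h$. Write $v=v_t$, $\rk=\rk_v$, $p=\per(e_t)$ and $\delta_j=v_{t+j}-v$.

\medskip\noindent\emph{The path recovers slowly.}
For $1\le j<m-t$, condition (G1) gives $\delta_{j+1}\le3\delta_j$ or $\ext(e_{t+j+1})<\delta_j$. Using Lemma~\ref{lemm:rank}(1) in the second case, we get
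\begin{equation}
\label{eq:slow}
\rk(\delta_{j+1})\le\rk(\delta_j)+2\gamma.
\end{equation}
Since $\rk(\delta_1)<\rk(p)-D$, it follows that
\begin{equation}
\label{eq:low}
\rk(\delta_j)<\rk(p)-6\gamma\qquad\text{for }1\le j\le\min\{s,m-t\}.
\end{equation}
We have $m-t\ge s$. For $t=h$ this is part of (G2). For $t>h$, condition (G2) gives $\delta_{m-t}\ge p/2$, so $\rk(\delta_{m-t})\ge\rk(p)-\gamma$, and~\eqref{eq:low} forces $m-t>s$.

\medskip\noindent\emph{Cutting the path.}
Let $k$ be the least $j\ge1$ with $\delta_j+|e_{t+j}|\ge3\delta_s$, or $k=m-t$ if there is none. Then $k\ge s$ and $\delta_{k-1}<3\delta_s$. Moreover,
\begin{equation}
\label{eq:rest}
|e_{t+j}|\le2(\delta_k-\delta_j)\qquad\text{for }1\le j<k.
\end{equation}
If $k=m-t$, this is (G2). Otherwise it follows from $\delta_j+|e_{t+j}|<\delta_k+|e_{t+k}|$ and $|e_{t+k}|\le\delta_k-\delta_j$.

By~\eqref{eq:slow} and~\eqref{eq:low},
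\[
\rk(\delta_k)\le\rk(3\delta_s)+2\gamma<\rk(p)-3\gamma\le\rk(p/B^2).
\]
Thus $1\le\delta_k<p/B^2$. Lemma~\ref{lemm:rank}(3) now gives $\ext(e_t)>p/B>2\delta_k$, and (G1) gives $|e_{t-1}|\ge\min\{|e_t|/2,\ext(e_t)\}>2\delta_k$. So Lemma~\ref{lemm:delete} applies to $v_0,\dots,v_{t+k}$. It yields a canonical path with $t-2+k<m$ edges and a useful end.

\medskip\noindent\emph{The new path is good.}
It satisfies (G2) with $h=t-2$, by~\eqref{eq:rest} and because $k\ge s$. For (G1), note that $\ext(e_{i+1})<|e_i|$ says that $(v_{i-1},v_{i+1}+|e_i|)$ is not an edge. For two translated edges, this depends only on the $2\delta_k$ letters after $v$, and these are preserved.

It remains to check, when $t\ge3$, the pair formed by $e_{t-2}$ and the translate $e'$ of $e_{t+1}$. Suppose that $|e'|>2|e_{t-2}|$. By~\eqref{eq:rest}, the new path continues after $e'$ for $\delta_k-\delta_1\ge|e'|/2>|e_{t-2}|$ letters. Then Lemma~\ref{lemm:block} gives $\ext(e')<|e_{t-2}|$. Hence the new path is good, which contradicts minimality and proves the claim.

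\medskip
Finally, let $2\le t<s$ and $v_t\notin Z$. By (G1) and parts (1) and (2) of Lemma~\ref{lemm:rank},
\[
\rk_{v_t}(|e_{t+1}|)\le\rk_{v_t}(|e_t|)+2\gamma\le\rk_{v_t}(\per(e_t))+4\gamma.
\]
So the first $s$ edges of our path have the required property.
\end{proof}

\section{Faster Factorization}
\label{sec:factorization}

Lemma~\ref{lemm:smooth} suggests working in generations. Each generation takes two unrestricted steps, followed by many steps that try only $\Oh{D}$ long plain edges. We choose the times of the unrestricted steps at random, so that few vertices take them. Let $a_0=0$, and for $g\ge1$ let
\[
a_g=2gq^2+j_gq+i_g,
\]
where all $i_g$ and $j_g$ are independent and uniform in $[0..q-1]$. Only $\Oh{n/q^2}$ of these numbers are needed.

The algorithm, given in Figure~\ref{fig:algorithm}, passes \emph{tokens} along edges. A token is a \emph{probe} or a \emph{walker}, and it has a \emph{generation}, a \emph{value} and a \emph{key}. The value counts the edges traversed so far. The key estimates the period of the last edge. A token can be offered along an edge in three ways, which determine its key.
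\begin{itemize}
\item Along a short edge, the key is $B$.
\item Along a long plain edge $e$, the key is $|e|$ rounded up to a power of two.
\item A \emph{run edge} is a long edge among the pairs of Lemma~\ref{lemm:run} for some $A$-run. Along it, the key is the period of that run rounded up to a power of two.
\end{itemize}
An edge may be used in more than one way. The key along $e$ is always at least $\per(e)$. It is at most $B\per(e)$ in the first two cases, and also when a long periodic edge is used in the $A$-run with period $\per(e)$.

If $v\notin Z$, the long plain edges leaving $v$ that are \emph{near} a key $\kappa$ are the $2D$ longest of those shorter than $\kappa$ and the $2D$ shortest of the others. If $v\in Z$, all of them are near $\kappa$.

\begin{figure}[t]
\hrule\smallskip
\noindent\textbf{Algorithm} \texttt{Pruned-palindromic-length}

\smallskip\noindent
Vertex $0$ offers vertex $1$ a probe of generation $0$ and value $1$. Then, for $v=1,\dots,N$:
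\begin{enumerate}
\item Let $g_0$ be the least generation offered to $v$. For each of the generations $g_0$ and $g_0+1$, keep the probe of least value and the walker of least value, breaking ties by least key.
\item For each kept token, of generation $g$, value $y$ and key $\kappa$, make the following offers of value $y+1$ along edges leaving $v$.
\begin{enumerate}
\item[(R1)] If it is a walker and $y+1<(2g+3)q^2$, offer a walker of generation $g$ along all short edges, all run edges, and the long plain edges near $\kappa$.
\item[(R2)] If it is a walker and $y=(2g+2)q^2+jq+i_{g+1}$ for some $j\in[0..q-1]$, offer a probe of generation $g+1$ along all edges, in all ways.
\item[(R3)] If it is a probe and $y=a_g+1$, offer a walker of generation $g$ along all edges, in all ways.
\end{enumerate}
\end{enumerate}
Return the least value of a token kept at vertex $n$.
\smallskip\hrule
\caption{The algorithm. Each vertex keeps at most four tokens, and possibly none.}
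\label{fig:algorithm}
\end{figure}

A token offered to $v$ has value at least $x(v)$. We call it \emph{exact} if equality holds. The tokens from which an exact token descends are exact as well. All values in generation $g$ lie in $[2gq^2,(2g+3)q^2)$. Therefore a vertex with an exact offer of generation $g$ has no offer of generation $g-2$ or less, and step~1 never rejects an exact offer because of its generation.

Our implementation will discard some further offers. It handles offers in lists. The entries of a list are made by, or to, vertices at pairwise distance at most some $\rho$ that is fixed in advance. We \emph{trim} the list by deleting each entry whose value exceeds the least value by more than $\rho+3q^2$. By Lemma~\ref{lemm:metric}, no exact offer is deleted. Whether an entry is deleted depends only on the entry itself and on entries of earlier generations. The next two lemmas allow for trimming.

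\begin{lemm}
\label{lemm:correct}
For every choice of the random numbers, the algorithm returns $\PL(S)$.
\end{lemm}

\begin{proof}
Let $\Sigma_0=\{0\}$. For $g\ge1$, let $\Sigma_g$ be the set of vertices that keep an exact walker of generation $g-1$ and value $a_g$. We show that if $\Sigma_g$ contains a useful vertex and $a_g<x(n)$, then so does $\Sigma_{g+1}$.

Since $x(N)=x(n)+n$, Lemma~\ref{lemm:smooth} gives a path $v_0,\dots,v_s$ for $\Sigma_g$. Let $m=a_{g+1}-a_g$, so that $2\le m\le s$. We claim that for $2\le t\le m$ the vertex $v_t$ keeps an exact walker of generation $g$ whose key $\kappa$ satisfies
\begin{equation}
\label{eq:key}
\per(e_t)\le\kappa\le B\per(e_t).
\end{equation}

For the lower bound, consider any exact walker of generation $g$ offered to $v_t$. It descends from a vertex of $\Sigma_g$, so it arrives along a tight edge $e$ from a reachable vertex. As the path is canonical, $e_t$ is a suffix of $e$, and the key is at least $\per(e)\ge\per(e_t)$. It thus suffices to show that $v_t$ is offered an exact walker of generation $g$ along $e_t$ with key at most $B\per(e_t)$.

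The vertex $v_1$ keeps an exact probe of generation $g$, by (R2) or by the initial offer. Rule (R3) then settles the case $t=2$. Suppose the claim holds for some $t<m$. Rule (R1) applies at $v_t$, because $a_{g+1}<(2g+3)q^2$. It makes the required offer if $e_{t+1}$ is short or periodic, or if $v_t\in Z$. Otherwise Lemma~\ref{lemm:smooth} and~\eqref{eq:key} give
\[
\bigl|\rk_{v_t}(|e_{t+1}|)-\rk_{v_t}(\kappa)\bigr|\le D+\gamma<2D-1,
\]
so $e_{t+1}$ is near $\kappa$ and the offer is made again. This proves the claim, and hence $v_m\in\Sigma_{g+1}$.

By induction, some useful vertex $v$ with $x(v)\ge x(n)$ keeps an exact token. No edge passes over $n$. Therefore $v\ge n$, and this token is, or descends from, an exact token kept at $n$.
\end{proof}

\begin{lemm}
\label{lemm:count}
The expected number of offers along long plain edges is $\Oh{AnK^{2/3}\log K}$.
\end{lemm}

\begin{proof}
There are at most $4N$ kept tokens, so (R1) makes $\Oh{nD+|Z|AK}$ such offers.

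A token is never rejected or trimmed because of a later generation. Within a generation, probes and walkers do not compete. Hence the kept walkers of generation $g$ are determined by $i_1,j_1,\dots,i_g,j_g$. Given these numbers, (R2) applies to each of them with probability at most $1/q$ over the choice of $i_{g+1}$. Likewise, for $g\ge1$ the kept probes of generation $g$ are determined by $i_1,j_1,\dots,j_{g-1},i_g$. Given these, (R3) applies to each of them with probability at most $1/q$ over the choice of $j_g$. Generation $0$ has only one probe.

So (R2) and (R3) are applied $\Oh{n/q}$ times in expectation, and each application uses $\Oh{AK}$ plain edges. The lemma follows, since $D=\Oh{Aq^2\log K}$ and $q=\Theta(K^{1/3})$.
\end{proof}

It remains to process many offers per machine word. The values kept by our algorithm need not change slowly from one vertex to the next, so we cannot use the difference encoding of~\cite{BKRS17}. We use packed lists instead.

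\begin{thrm}
\label{thrm:packed}
For every integer $A$ with $32\le A\le\log_2n$, the palindromic length of a packed string of length $n$ over an alphabet of size $\sigma$ can be computed by a Las Vegas algorithm in expected time
\[
\Ot{\frac{n}{\log_\sigma n}+\frac{An}{\log^{1/3}n}+\frac{\Lambda_A}{\log n}}.
\]
\end{thrm}

\begin{proof}
We implement Figure~\ref{fig:algorithm}. Divide the vertices into aligned \emph{windows} of size $B$ and aligned \emph{blocks} of size $b$.

\medskip\noindent\emph{Lists.}
Every list below has $K^{\Oh{1}}$ entries, indexed by vertices in $\Oh{1}$ windows, and is trimmed with $\rho=\Oh{B}$. We store its least value and its windows once. Relative to these, an entry takes $\Oh{\log K}$ bits; a key is stored as its logarithm. With tables of size $\Oh{\sqrt n}$, one lookup handles $\Omega(K/\log K)$ entries.

In $\Ot{1+m/K}$ time we can therefore transform or filter the entries of a list of length $m$, scan them with an $\Oh{\log K}$-bit state, or sort them by packed merge sort~\cite{AH97}. To unite lists, we compare their least values, drop the lists that would be trimmed entirely, and shift the values of the others. By sorting and scanning we can match the entries of two lists by vertex, or \emph{reduce} a list by applying step~1 at each vertex. Reducing some of a vertex's offers early does not change the outcome of step~1.

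\medskip\noindent\emph{Edges shorter than $4b$.}
When we reach a block, the offers to it along all edges of length at least $4b$ will be available. We unite them with the offers that the preceding $4b$ vertices make along short edges, and trim with $\rho=5b$. Since $b\le q$, only $\Oh{1}$ generations can now occur in the block.

The tokens kept in the block are determined by this list, by $5b$ letters of $T$, by the least value modulo $2q^2$, and by the random numbers of those generations. These data take $\Oh{b\log\sigma+q\log K}$ bits, which is at most $K/2$ for small enough $\varepsilon$. One table lookup gives the kept tokens, each marked with the rules that apply to it. All blocks together take $\Ot{n/b}$ time.

\medskip\noindent\emph{Other short edges.}
Let $b\le\lambda<B/4$ and let $Q$ be an aligned interval of $\lambda$ vertices. The edges of scale $\lambda$ entering $Q$ belong to $\Oh{1}$ groups and start among the $8\lambda$ vertices before $Q$. We handle them when we reach $Q$. By Lemma~\ref{lemm:groups}(1), for a fixed group and target $w\in Q$, their origins form a progression with difference $\pi$, together with at most one more vertex. These origins can be described, given $w$, by arithmetic on $\Oh{\log K}$-bit numbers.

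For each $i\le\log_2(8\lambda)$, we compute the list that holds at $u$ the reduced offers of $u,u+\pi,\dots,u+(2^i-1)\pi$. Each list is obtained by uniting the previous one with a shifted copy. Every progression is the union of two of these sets, so $\Oh{\log K}$ list operations give the offers to $Q$. Including the splitting of the result into blocks, this takes $\Ot{\lambda/b}$ time. There are $\Oh{\log K}$ such scales, so the total is $\Ot{n/b}$.

\medskip\noindent\emph{Long plain edges.}
These are handled when a window $J$ is finished. By Lemma~\ref{lemm:groups}(2), those leaving $J$ belong to $\Oh{AK}$ bundles. The ends of the bundles cut $J$ into $\Oh{AK}$ pieces. All vertices of a piece have the same bundles, and ordering their edges by length is the same as ordering the bundles by sum. Moreover, a key is a power of two, so the edges of a bundle are either all shorter than it or all at least as long.

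We mark the tokens at vertices of $Z$ and sort the tokens of $J$ by piece, key and marks. This gives $\Oh{AK^2}$ sublists, and all tokens of a sublist use the same bundles. For each such bundle, we reflect the sublist and attach it to the at most two windows that contain its targets. On reaching a window, we unite and reduce the lists attached to it and split the result into blocks.

The overhead is $\Ot{A^2K^3+B/b}$ per window, which is $\Ot{n/b}$ in total. Beyond that, each offer costs $\Ot{1/K}$. By Lemma~\ref{lemm:count}, the offers take $\Ot{An/K^{1/3}}$ expected time.

\medskip\noindent\emph{Run edges.}
As in~\cite{FGKK14,BKRS17}, we maintain minima along residue classes. Consider an $A$-run $[l,r]$ of length at least $B$, with period $\pi$ and with $c$ as in Lemma~\ref{lemm:run}. For $u\in[l,r]$, let $M(u)$ consist of the reduced offers that the vertices $u,u-\pi,u-2\pi,\dots$ of the run make along its run edges. We keep one list of these per window. By Lemma~\ref{lemm:run}, the origins of the entries in such a list are at pairwise distance at most $B+4$, so it may be trimmed.

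The list for a window $J$ is computed when $J$ is finished. It depends on the tokens in $J$ and on $M(u')$, where $u'$ ranges over the last vertex before $J$ in each residue class meeting $J$. These $u'$ lie in an interval of at most $B$ vertices. We sort by residue class and position, and scan.

A target $w\in[l,r]$ receives $M(u)$, where $u$ is the largest integer with $u\le w-B$ and $u+w\equiv c\pmod\pi$, provided that $u\ge l$. Let $w$ range over one window. If $\pi\le B$, these $u$ lie in the two preceding windows. If $\pi>B$, the window splits into at most three parts, on each of which $w\mapsto u$ is a reflection. In both cases, $\Oh{1}$ list operations give the offers when we reach the window.

The cost is $\Ot{B/K}$ for each pair of a run and a window meeting it. There are $\Oh{\Lambda_A/B}$ such pairs, so the total is $\Ot{\Lambda_A/K}$.

\medskip
The tables take $\sqrt n\,K^{\Oh{1}}$ time to build, and the preprocessing of Section~\ref{sec:groups} takes $\Oh{n/b}$ time. Since $n/b=\Oh{n/\log_\sigma n+n/K^{1/3}}$, the time bound follows. Correctness is Lemma~\ref{lemm:correct}.
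\end{proof}

\section{Typical and Worst Case}
\label{sec:cases}

In this section, we look at the term $\Lambda_A$. For most strings it is negligible.

\begin{thrm}
\label{thrm:free}
Fix $A\ge32$ and let $\log\sigma=\mathcal{O}(\log^{2/3}n)$. If $\Lambda_A=\mathcal{O}(n\log^{2/3}n)$, then $\PL(S)$ can be computed in $\tilde{\mathcal{O}}(n/\log^{1/3}n)$ expected time. This applies, in particular, if no palindromic substring of $S$ is at least $A$ times as long as its smallest period, and more generally if the $A$-runs of $S$ have $\mathcal{O}(\log^{2/3}n)$ different periods.
\end{thrm}

\begin{proof}
Combine Theorem~\ref{thrm:packed} and Lemma~\ref{lemm:lambda}.
\end{proof}

The Zimin words are square-free and have $\Oh{\log n}$ different letters, so the theorem covers the worst-case family of~\cite{FGKK14}. It also covers the Fibonacci and Thue--Morse words, and periodic strings such as $a^n$ and $(ab)^{n/2}$. For a uniformly random string with $\sigma\ge2$, the expectation of $\Lambda_A$ is at most $n\sum_{\pi\ge1}\sum_{\ell\ge A\pi}\ell\sigma^{\pi-\ell}=\Oh{n}$.

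More generally, take $A=\lceil\log^{1/6}n\rceil$. Over a fixed alphabet, Theorem~\ref{thrm:packed} then saves a power of $\log n$ over linear time whenever $\Lambda_A\le n\log^{1-\eta}n$ for a constant $\eta>0$.

Even when $\Lambda_A$ is as large as possible, the number of transitions is $o(n\log n)$.

\begin{thrm}
\label{thrm:unpacked}
The palindromic length of any string of length $n$ over an integer alphabet of polynomial size can be computed by a Las Vegas algorithm in $\Oh{n\log n/\log\log n}$ expected time, without packing or lookup tables.
\end{thrm}

\begin{proof}
Take $A=\lceil K^{1/4}\rceil$ and $b=q$, and store each list entry in its own words. We process blocks, and find the sets $G$ of scale $b$, directly in $\Oh{b^2}$ time each. We answer the $\Oh{n/b}$ LCE queries in $\Oh{\log n}$ time each, using a suffix array and a balanced tree over its longest-common-prefix array; both are built in linear time.

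The values $M(u)$ can be kept in arrays indexed by vertex, so the run edges take $\Oh{\Lambda_A}$ time. By Lemma~\ref{lemm:count}, all the other work takes $\Ot{AnK^{2/3}}=\Ot{nK^{11/12}}$ expected time. Finally, $\Lambda_A=\Oh{n\log n/\log\log n}$ by Lemma~\ref{lemm:lambda}.
\end{proof}

The first bound of Lemma~\ref{lemm:lambda} is attained. Let $W_0$ be the empty string and let $W_i=(W_{i-1}\,i)^AW_{i-1}$. Then $W_k$ is a palindrome of length $n=(A+1)^k-1$. For each $i\in[1..k]$, the copies of $W_i$ in $W_k$ are $A$-runs that cover at least half of the string, so $\Lambda_A=\Omega(n\log n/\log A)$. If this construction is carried out with $\lceil\log_2n\rceil$ repetitions at each level, the bound of Theorem~\ref{thrm:packed} is no better than linear for any permitted choice of the parameter. Removing the term $\Lambda_A$, and reaching $\Oh{n/\log_\sigma n}$ time, are problems that we leave open.

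\end{document}
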